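\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\G{\Gamma}
\def\L{\Lambda}
\def\i{^{-1}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BL}{\mathbb L}
\newcommand{\BM}{\mathbb M}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BT}{\mathbb T}
\newcommand{\BU}{\mathbb U}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
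\newcommand{\CG}{\mathcal G}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sU}{\mathsf U}
\newcommand{\bG}{\mathbf G}
\newcommand{\bg}{\mathbf g}
\newcommand{\bx}{\mathbf x}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\RG}{R\Gamma_c}
\newcommand{\ov}{\overline}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Yu}{Yu}

\begin{document}

\title[Spanning elements and deep level Deligne--Lusztig varieties]{Spanning elements and cohomology of deep level Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanov and Nie described the cohomology of a deep level Deligne--Lusztig variety, degree by degree, when the underlying Weyl group element is elliptic and convex. We determine exactly the elements for which their theorem holds: no point of the classical Deligne--Lusztig variety, viewed as a Borel subalgebra, may lie in a rational hyperplane. This condition admits non-convex and non-elliptic elements, and it excludes some elliptic ones. For any unramified torus, any Borel subgroup and any character, the expected complex is still a direct summand of the cohomology. We also remove the hypothesis that the first Levi subgroup of the Howe factorization is standard, and we extend all results to Lusztig induction. Integral and modular coefficients are allowed throughout.
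\end{abstract}
\maketitle

\section{Introduction}

The problem of computing the individual cohomology groups of deep level Deligne--Lusztig varieties goes back to Boyarchenko--Weinstein \cite{BW16}. Ivanov and Nie \cite{IN25} reduced it to the classical case for the varieties attached to convex elliptic elements of the Weyl group. In this article we replace convexity and ellipticity by a condition which is both necessary and sufficient, and we show which part of their result survives without any condition.

Fix a non-archimedean local field $k$, with residue field $\BF_q$ and residue characteristic $p$. Write $\breve k$ for its completed maximal unramified extension and $F$ for the Frobenius. Let $G$ be a connected reductive $k$-group and $T\subseteq G$ a maximal $k$-torus which splits over $\breve k$. We do not assume that $T$ is elliptic. Let $B=TU$ be a Borel subgroup over $\breve k$, and let $w\sigma$ be the relative position of $B$ and $FB$. An $F$-fixed point $\bx$ of the apartment of $T$ and a number $r\ge0$ give a Moy--Prasad quotient $\BG_r$ of the parahoric group scheme $\CG_\bx$. Following \cite{Lus04,CI21} we put
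\[
X_r=\{g\in\BG_r: g\i F(g)\in F\BU_r\}/(\BU_r\cap F\BU_r).
\]
For convex $w\sigma$, the cross-section theorem of \cite{NTY24} identifies this with the variety called $X_r$ in \cite{IN25}.

Let $\ell\ne p$ be a prime, and let $\L$ be an algebraic extension of $\BQ_\ell$, or its ring of integers, or its residue field. For a smooth character $\phi\colon T(k)\to\L^\times$ of depth $\le r$ we study
\[
\RG(X_r)[\phi]=\RG(X_r,\L)\otimes^L_{\L\BT_r^F}\phi\ \in D^b(\L\BG_r^F).
\]
Suppose that $T$ is elliptic, that $w\sigma$ is convex, and that $\phi$ has a Howe factorization $(G^i,r_i,\phi_i)$ in the sense of \cite[\S3.6]{Kal19}. Then \cite[Theorem 1.1]{IN25} gives an isomorphism
\begin{equation}\label{eq:IN}
\RG(X_r)[\phi]\cong\RG(Z_{\phi,U,r})[\phi][2m],
\end{equation}
where $Z_{\phi,U,r}$ is the simpler variety of \cite{CS17,Nie24}. If moreover $G^0$ is standard with respect to $B$, it expresses both sides through a classical Deligne--Lusztig variety. Recently Liu--Nie--Yu \cite[\S4]{LNY26b} proved a form of \eqref{eq:IN} without a Howe factorization, for $\L=\ov\BQ_\ell$. Takaya \cite{Tak26} proved an analogue for the Lusztig induction of generic representations. Both results again assume convexity.

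Our condition involves only the finite field. Let $(\bG,F)$ be the reductive group over $\BF_q$ with a maximal torus having the same root datum and Frobenius action as $T\subseteq G$. Let $X(w)$ be the variety of Borel subgroups $\mathbf B'\subseteq\bG$ such that $\mathbf B'$ and $F\mathbf B'$ are in relative position $w\sigma$. We call $w\sigma$, or $B$, \emph{spanning} if
\[
\sum_{i\ge0}F^i(\Lie\mathbf B')=\Lie\bG\qquad\text{for every }\mathbf B'\in X(w).
\]
For $\mathrm{GL}_n$ this says that no unipotent element $\ne1$ of $\mathrm{GL}_n(\BF_q)$ has a fixed point on $X(w)$. In \S\ref{sec:spanning} we prove the implications
\[
\text{convex}\ \Longrightarrow\ \text{full}\ \Longrightarrow\ \text{spanning},
\]
where \emph{full} means that some power of $w\sigma$ is divisible by the longest element in the positive braid monoid. Neither implication can be reversed.

To any $\phi$ one attaches integers $r_\a\ge0$, its depths along the coroots, as well as subgroups $N\subseteq K\subseteq\BG_r$ and a character $\nu$ of $N^F$ (see \S\ref{sec:groups}). If $\phi$ has a Howe factorization, then $K$ and $N$ are the Yu-type groups $\mathbb K_{\phi,r}$ and $\mathbb K^+_{\phi,r}$ of \cite{IN25}. Let $e_\nu$ be the idempotent of $\nu$, let $X^K$ be the analogue of $X_r$ for the group $K$, and put
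\[
\CM(\phi)=\ind_{K^F}^{\BG_r^F}\big(e_\nu\RG(X^K)[\phi]\big).
\]
At one place we need the inequality
\begin{equation}\label{eq:ultra}
r_{\a+\b}\le\max\{r_\a,r_\b\}\qquad\text{whenever $\a,\b,\a+\b$ are roots.}
\end{equation}
It holds if $\phi$ has a Howe factorization. It holds for every $\phi$ unless $p=2$ and the Dynkin diagram has a double edge, or $p=3$ and it has a triple edge.

\begin{theorem}\label{thm:main}
Let $T$, $B$, $\bx$, $r$, $\phi$ and $\L$ be arbitrary.
\begin{enumerate}
\item There is a decomposition $\RG(X_r)[\phi]\cong\CM(\phi)\oplus\CE(\phi)$ in $D^b(\L\BG_r^F)$, with $e_\nu\CE(\phi)=0$.
\item If $B$ is spanning and \eqref{eq:ultra} holds, then $\CE(\phi)=0$. If $B$ is full, then $\CE(\phi)=0$ for every $\phi$.
\item If $B$ is not spanning and $\bx$ is hyperspecial, then $\CE(1)\ne0$ for every $r\ge1$.
\end{enumerate}
\end{theorem}

The first summand can be computed for every $B$. We do this under the hypothesis on $\phi$ used in \cite{IN25}:
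\begin{itemize}
\item[(H)] $\phi$ has a Howe factorization and is trivial on $(\BT_r\cap\mathbb E_{\phi,r})^F$.
\end{itemize}
The group $\mathbb E_{\phi,r}$ is recalled in \S\ref{sec:explicit}. The second half of (H) enters \cite{IN25} in \S6.1, and it follows from the first half if $p\nmid|\pi_1(G_\der)|$.

\begin{theorem}\label{thm:explicit}
Assume {\rm(H)}, and let $T$ and $B$ be arbitrary. Let $\sL$ be the reductive quotient of $G^0$ at $\bx$, let $X^\sL$ be its classical Deligne--Lusztig variety defined by $B\cap G^0$, and let $\theta$ be the restriction of $\phi$ to the prime-to-$p$ part of $\BT_r^F$. Then
\[
\CM(\phi)\cong\RG(Z_{\phi,U,r})[\phi][2m]\cong\ind_{K^F}^{\BG_r^F}\big(\kappa\otimes_\L\RG(X^\sL)[\theta]\big)[-n].
\]
Here $\kappa$ is a $\L$-free extension to $K^F$ of the Heisenberg representation, independent of $B$. The integers $m,n\ge0$ are given in \eqref{eq:shifts}.
\end{theorem}

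Thus $G^0$ need not be standard. Central elements act in the same way from the left and from the right on the varieties that we compare. So, as in \cite{IN25}, the isomorphisms extend to $Z(k)\CG_\bx(\CO_k)$, where the center $Z(k)$ acts by $\phi$. Together the two theorems give the optimal form of \cite[Theorem 1.1]{IN25}.

\begin{corollary}\label{cor:iff}
Fix $k$, $\L$, a based root datum and an element $w\sigma$. Then \eqref{eq:IN} holds for all $(G,T,B)$ of this type, all $\bx$ and $r$, and all $\phi$ satisfying {\rm(H)}, if and only if $w\sigma$ is spanning.
\end{corollary}
\begin{proof}
Sufficiency follows from Theorems \ref{thm:main}(2) and \ref{thm:explicit}. Every $w\sigma$ occurs for an unramified group with a hyperspecial point, by lifting a maximal torus of the special fiber. So necessity follows from Theorems \ref{thm:main}(3) and \ref{thm:explicit}.
\end{proof}

\begin{corollary}
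Assume that {\rm(H)} holds and that $B$ is spanning. Then
\[
H^i_c(X_r,\L)[\phi]\cong\ind_{K^F}^{\BG_r^F}\big(\kappa\otimes H_c^{i-n}(X^\sL,\L)[\theta]\big)\quad\text{for all }i.
\]
If $\L=\ov\BQ_\ell$ and $\theta$ is non-singular for $\sL$, this is non-zero exactly for $i=n+\dim X^\sL$.
\end{corollary}
\begin{proof}
Combine the two theorems with \cite[Corollary 9.9]{DL76}, which holds without the affineness assumption by \cite{Haa86}.
\end{proof}

\begin{remark}
(a) There is a $6$-cycle in the Weyl group of $\mathrm{GL}_6$ which is not spanning (Example \ref{ex:GL6}). So even for an elliptic torus, the representations which occur in $\RG(X_r)[1]$ can depend on $r$. In \cite{Cha24}, independence of $r$ is stated for the alternating sum and every Borel subgroup containing an elliptic torus, and it is derived from a computation of the fibers of $X_r\to X_{r-1}$. The example shows that a degreewise statement of this kind needs a hypothesis on $B$. We make no claim about the alternating sum in this example, and we use no result of \cite{Cha24}.

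(b) Three questions remain open here. We do not know whether \eqref{eq:ultra} can be dropped from the first assertion of Theorem \ref{thm:main}(2). We prove the converse (3) only at hyperspecial points. Finally, we have no description of the spanning elements purely in terms of the Weyl group.
\end{remark}

\subsection*{Lusztig induction}
We prove everything for a parabolic subgroup $P=MU$ over $\breve k$ with a $k$-rational Levi factor $M\supseteq T$. The formula defining $X_r$ then gives a functor
\[
R_P^G=\RG(X_r)\otimes^L_{\L\BM_r^F}(-),
\]
and $P\cap G^0$ gives a classical Lusztig induction functor $R^\sL$ from a Levi subgroup $\sL_M$ of $\sL$. Under (H), put $\Yu^G(\rho)=\ind_{K^F}^{\BG_r^F}(\kappa\otimes\rho)$ for $\rho\in D^b(\L\sL^F)$, and define $\Yu^M$ in the same way. This is the parahoric version of Yu's construction \cite{Yu01}, with the geometric choice of $\kappa$.

\begin{theorem}\label{thm:Levi}
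Assume {\rm(H)}. For $\rho\in D^b(\L\sL_M^F)$ there is a functorial decomposition
\[
R_P^G\big(\Yu^M(\rho)\big)\cong\Yu^G\big(R^\sL(\rho)\big)[-n]\oplus\CE(\rho),\qquad e_\nu\CE(\rho)=0.
\]
If $P$ is spanning (Definition \ref{def:spanning}), then $\CE(\rho)=0$. If $P$ is not spanning, $\bx$ is hyperspecial and $r\ge1$, then $\CE(\rho)\ne0$ for trivial $\phi$ and $\rho$.
\end{theorem}

\subsection*{Strategy}
The proofs in \cite{IN25,LNY26b} use convexity to put coordinates on the fibers of the deep level varieties. We use Clifford theory instead. As in the reduction process of Boyarchenko \cite{Boy10}, we pass from $\BG_r$ to $K$ through a chain of stabilizers of multiplicative local systems (\S\S\ref{sec:groups}--\ref{sec:reduction}). At each step the error is governed by the equation $\eta=yF(\eta)$ of \S\ref{sec:spanning}. In \S\ref{sec:explicit} we change the polarization of the Heisenberg group. For this we use varieties attached to sequences of subgroups, in the spirit of \cite{BDR17}. In \S\ref{sec:converse} we prove the converse. Theorems \ref{thm:main}, \ref{thm:explicit} and \ref{thm:Levi} follow from Theorems \ref{thm:reduction}, \ref{thm:Heis} and \ref{thm:converse}.

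\section{Notation and setup}

\subsection{General notation}
Let $\CO\supseteq\fp=(\varpi)$ be the integers of $\breve k$ and their maximal ideal, with $\varpi\in k$, and let $v$ be the normalized valuation. All varieties and algebraic groups over $\ov\BF_q$ are replaced by their perfections. Finite groups act on $\RG$ by direct image, so that commuting left and right actions give a complex of bimodules. Passing to a torsor under a connected unipotent group $J$ shifts $\RG$ by $[-2\dim J]$. For a character $\chi$ of a finite $p$-group, $e_\chi$ denotes its idempotent. Vanishing can be tested after enlarging $\L$, so when proving it we assume that $\L$ contains the roots of unity that we need.

\subsection{Groups}\label{sec:notation-groups}
Write $\BG=\BG_r$, and let $\BT,\BM,\BP,\BU,\dots$ be the subgroups of $\BG$ attached to $T,M,P,U,\dots$. Let $\Phi$ be the root system and $u_\a$ a Chevalley system. The \emph{level} of $u_\a(x)$ is $v(x)+\a(\bx)$. We write $\BG^a$, $\BT^a$, $\BU_\a^a$ for the Moy--Prasad filtrations. Then $\BT=S\times\BT^{0+}$, where $S$ is a maximal torus of $\BG$ with centralizer $\BT$. For $0<s\le r$, the group $\BG$ acts linearly on $\fg_s=\BG^s/\BG^{s+}$ through its reductive quotient $\BG_0$. We call $s$ a \emph{jump} if $\fg_s\ne0$.

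Fix $P=MU$ as above, with opposite $\ov P=M\ov U$. Fix $\lambda\in X_*(T)$ such that the set $\Phi_U$ of roots of $U$ is given by $\<\a,\lambda\>>0$, and $\Phi_M$ by $\<\a,\lambda\>=0$. For a closed subgroup $\G\subseteq\BG$ normalized by $\BT$, put $U_\G=\G\cap\BU$ and $\G_M=\G\cap\BM$. By \cite[\S\S2.1, 3.3]{CGP15}, $U_\G$ is connected and is the product of the groups $\G\cap\BU_\a$, $\a\in\Phi_U$, in any order. Moreover, multiplication $U_\G\times\ov U_\G\times\G_M\to\G$ is an open immersion. We call its image the \emph{open cell}. In particular, if $\BT\subseteq\G$, then $\G^\circ$ is generated by $\BT$ and the groups $\G\cap\BU_\a$.

Let $\bG$ be the special fiber of the Chevalley model of $G_{\breve k}$, and let $\bg=\Lie\bG$. For a suitable $\chi\in X_*(T_{\rm ad})$, the map $\Ad(\chi(\varpi))\circ F$ preserves this model. It induces the Frobenius $F$ of $\bG$. Dividing by powers of $\varpi$ identifies $\BG_0$ with a subgroup of $\bG$ containing $S$, and $\fg_s$ with a sum of weight spaces of $\bg$. This is compatible with $F$ and with the adjoint action. The remaining weight spaces form a complement to $\fg_s$ which is stable under $F$ and $\BG_0$. If $\bx$ is hyperspecial, then $\BG_0=\bG$, the jumps are integers, and $\fg_1=\bg$.

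\subsection{Deligne--Lusztig varieties}
Let $\G\supseteq\BT$ be an $F$-stable closed subgroup of $\BG$, possibly disconnected. Put
\[
\dot X^\G=\{g\in\G:g\i F(g)\in FU_\G\},\quad D_\G=U_\G\cap FU_\G,\quad X^\G=\dot X^\G/D_\G.
\]
So $X_r=X^\BG$. The group $\G^F$ acts on the left and $\G_M^F$ on the right. We use the same notation for $\G/J$, where $J$ is an $F$-stable connected unipotent normal subgroup. By Lang's theorem for $J$, the map $J^F\backslash\dot X^\G\to\dot X^{\G/J}$ is a base change of $FU_\G\to FU_{\G/J}$. Hence
\begin{equation}\label{eq:quotient}
\RG(X^\G)^{J^F}[2\dim X^\G]\cong\RG(X^{\G/J})[2\dim X^{\G/J}].
\end{equation}

\subsection{Multiplicative local systems}
We use the following standard facts on rank one multiplicative local systems on a connected unipotent group $A$, cf.\ \cite{Boy10}. We write their tensor product additively.

A non-trivial one has $\RG=0$ \cite[Lemma 9.4]{Boy10}. An $F$-invariant one is trivialized by the Lang covering, so it comes from a character of $A^F$. We denote this character by the same letter. If $A$ is commutative, every character arises in this way. On a vector group $V$ they are the pullbacks of a fixed Artin--Schreier sheaf along linear forms, so we identify them with elements of $V^*$. If $g$ normalizes $A$, then $g\mu$ denotes the pullback of $\mu$ along $a\mapsto g\i ag$.

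\begin{lemma}\label{lem:homotopy}
Let $c\colon J\to C$ be a homomorphism of connected commutative unipotent groups, with $C$ defined over $\BF_q$. Let $\nu$ be a character of $C^F$ with $c^*\nu\ne0$. If the group $\widetilde J=\{(a,z)\in J\times C:z\i F(z)=c(a)\}$ acts on a variety $Y$, then $e_\nu\RG(Y)=0$ for the action of $C^F\subseteq\widetilde J$.
\end{lemma}
\begin{proof}
The covering $\widetilde J\to J$ has monodromy group $\widetilde J^\circ\cap C^F$, so $\nu$ is non-trivial on this group. But the connected group $\widetilde J^\circ$ acts trivially on cohomology.
\end{proof}

\section{Spanning elements}\label{sec:spanning}

\subsection{A fixed point equation}
Let $\G$ be either $\bG$ or an $F$-stable closed subgroup of $\BG$ containing $\BT$. A \emph{pointed $\G$-space} is an affine space $\CA$ over $\BF_q$, with an $F$-compatible action of $\G$ by affine maps and a point $\nu$ fixed by $F$ and $S$. We require that the non-zero weights of $S$ on $\CA-\nu$ are roots.

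For a parabolic subgroup $P'=MU'$, let $\CA_{P'}$ be the set of $\eta\in\CA$ such that all weights of $\eta-\nu$ lie in $\Phi_{U'}$. Thus
\[
\CA_P=\{\eta\in\CA:\lim_{t\to0}\lambda(t)\eta=\nu\}.
\]
This description shows that $\CA_{P'}$ is stable under $U'_\G$. Also $\CA_{P'}\cap\CA_{\ov{P'}}=\{\nu\}$ and $F\CA_{P'}=\CA_{FP'}$.

A \emph{solution} in $\CA$ is a pair
\[
(y,\eta)\in FU_\G\times\CA_{FP}\quad\text{with}\quad\eta=yF(\eta).
\]
Then $F(\eta)=y\i\eta\in\CA_{FP}$, so that $\eta\in\CA_P\cap\CA_{FP}$. An element $d\in D_\G$ carries $(y,\eta)$ to the solution $(dyF(d)\i,d\eta)$. We call a solution \emph{trivial} if $\eta\in\G\nu$.

\begin{lemma}\label{lem:orbit}
We have $\G\nu\cap\CA_P\cap\CA_{FP}=D_\G\nu$.
\end{lemma}
\begin{proof}
The inclusion $\supseteq$ is clear. Let $\eta$ lie in the left side. The image of the open cell in the orbit $\G\nu$ is open and $\lambda$-stable, and it contains $\nu=\lim_{t\to0}\lambda(t)\eta$. So it contains $\eta$. Write $\eta=u\bar u h\nu$ with $u\in U_\G$, $\bar u\in\ov U_\G$ and $h\in\G_M$. Then $u\i\eta$ lies in $\CA_P$, and $\lambda(t)u\i\eta$ has a limit for $t\to\infty$. This forces $u\i\eta=\nu$. Now write $u=du'$ with $d\in D_\G$ and $u'\in U_\G\cap F\ov U_\G$. Then $d\i\eta=u'\nu$ lies in $\CA_{FP}\cap\CA_{F\ov P}=\{\nu\}$.
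\end{proof}

\begin{definition}\label{def:spanning}
We call $P$ \emph{spanning} if every solution in the pointed $\bG$-space $(\bg^*,0)$ is trivial, that is, has $\eta=0$.
\end{definition}

Let $\mathbf p\subseteq\bg$ be the parabolic subalgebra with the same roots as $P$. If we write $y=g\i F(g)$, then $(y,\eta)$ is a solution exactly when $\xi=g\eta$ is $F$-fixed and vanishes on $\Ad(g)\mathbf p$. So $P$ is spanning if and only if $\sum_iF^i(\Ad(g)\mathbf p)=\bg$ for all $g\in\dot X^\bG$. For $P=B$ this is the definition in the introduction.

\begin{lemma}\label{lem:transfer}
If $P$ is spanning, then for all $\bx$ and all jumps $s$, every solution in the pointed $\BG$-space $(\fg_s^*,0)$ is trivial.
\end{lemma}
\begin{proof}
Extend $\eta$ by zero on the complement of $\fg_s$ in $\bg$ described in \S\ref{sec:notation-groups}. This gives a solution in $\bg^*$.
\end{proof}

\subsection{Relation with convex elements}
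Let $P',P'',P'''$ be parabolic subgroups with Levi factor $M$. We say that $P''$ lies \emph{between} $P'$ and $P'''$ if $\Phi_{U'}\cap\Phi_{U'''}\subseteq\Phi_{U''}$, or equivalently if $\Phi_{U''}\subseteq\Phi_{U'}\cup\Phi_{U'''}$. Two finite sequences of such subgroups are \emph{equivalent} if they are related by inserting and deleting terms which lie between their two neighbors.

We call $P$ \emph{full} if, for some $j$, the sequence $(P,FP,\dots,F^jP)$ is equivalent to a sequence in which two consecutive terms are opposite. For Borel subgroups, equivalent sequences are those with the same first term and the same product of relative positions in the positive braid monoid. So this is the condition from the introduction. It is the braid condition used for Steinberg cross-sections by He--Lusztig \cite{HL12} and Malten \cite{Mal21}. See also \cite{Lus11} for its use in proving freeness of group actions.

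Recall from \cite[\S3.1]{IN25} that $B$ is \emph{convex} if $T$ is elliptic and both functions $n_\pm(\a)=\min\{i\ge1:F^{\pm i}\a\notin\Phi_U\}$ on $\Phi_U$ satisfy $n_\pm(\a+\b)\le\max\{n_\pm(\a),n_\pm(\b)\}$.

\begin{proposition}\label{prop:full}
\begin{enumerate}
\item A convex Borel subgroup is full.
\item If $P$ is full, then every solution in every pointed space is trivial. In particular, $P$ is spanning.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The set $\Sigma_j=\{\a\in\Phi_U:n_-(\a)\le j\}$ is closed under addition by convexity. So is its complement $\bigcap_{i=0}^jF^i\Phi_U$ in $\Phi_U$. Hence $\Sigma_j$ is the set of roots separating $B$ from some Borel subgroup $B_j$. We have $B_1=FB$, and $B_j=\ov B$ for large $j$. Since $\Sigma_1\subseteq\Sigma_j$, the group $FB$ lies between $B$ and $B_j$. Since $\Sigma_j\smallsetminus\Sigma_1\subseteq F\Sigma_{j-1}$, the group $B_j$ lies between $FB$ and $FB_{j-1}$. By induction on $j$,
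\begin{align*}
(B,FB,\dots,F^jB)&\sim(B,FB,FB_{j-1},\dots)\\
&\sim(B,FB,B_j,FB_{j-1},\dots)\sim(B,B_j,\dots).
\end{align*}

(2) Let $(y,\eta)$ be a solution. A \emph{chain} on a sequence $(P_0,\dots,P_j)$, where $P_i=MU_i$, is a family of points $\eta_i\in\G\eta\cap\CA_{P_{i-1}}\cap\CA_{P_i}$, $1\le i\le j$, with $\eta_{i+1}\in U_{i,\G}\,\eta_i$. The points $\eta_i=F^{i-1}(\eta)$ form a chain on $(P,\dots,F^jP)$.

The existence of a chain is preserved by equivalence. If we insert a term between $P_{i-1}$ and $P_i$, we repeat $\eta_i$. If we delete $P_i$, we write $\eta_{i+1}=u''u'\eta_i$ with $u'\in U_{i,\G}\cap U_{i-1,\G}$ and $u''\in U_{i,\G}\cap U_{i+1,\G}$, and we replace $\eta_i,\eta_{i+1}$ by the single point $u'\eta_i$. Finally, if $P_{i-1}$ and $P_i$ are opposite, then $\eta_i=\nu$. Thus $\nu\in\G\eta$.
\end{proof}

If $B\subseteq P$, then a solution for $P$ is a solution for $B$. So by \cite[Proposition 3.5]{IN25}, for elliptic $T$ every $M\supseteq T$ is the Levi factor of a spanning parabolic subgroup.

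\subsection{Examples}

\begin{example}
If $FB=\ov B$, then $B$ is full. For $\mathrm{GL}_n$ with $n\ge3$ the corresponding torus is not elliptic.
\end{example}

\begin{example}
Let $p$ be odd, let $k'/k$ be unramified of degree $4$, and let $G=\mathrm{Res}_{k'/k}\mathrm{Sp}_4$. Let $s,t$ be the simple reflections of $\mathrm{Sp}_4$. Choose $w\sigma$ so that, in the first factor of $\bG=\mathrm{Sp}_4^4$, the relative positions of $F^iB$ and $F^{i+1}B$ run periodically through
\[
sts,\quad st,\quad tst,\quad ts.
\]
Their product is $st$, so $T$ is elliptic. No braid relation applies to the periodic word, so $B$ is not full.

However, $B$ is spanning. Otherwise the first factor would contain a nilpotent element $\ne0$ lying in the nilradicals of a pair of Borel subalgebras in position $sts$, and of a pair in position $tst$. For each pair the two nilradicals meet in a single root space, and the two roots have different lengths. But long and short root vectors in $\mathfrak{sp}_4$ have ranks $1$ and $2$.
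\end{example}

\begin{example}\label{ex:GL6}
Let $\bG=\mathrm{GL}_6$. Choose a basis $a,b,x_0,\dots,x_3$ of $\ov\BF_q^6$ with $Fa=a$, $Fb=b$ and $Fx_i=x_{i+1}$ for $i\in\mathbb Z/4$. Let $V_\bullet$ be the flag defined by the ordered basis
\[
x_0,\quad x_1+a,\quad a,\quad x_2+b,\quad b,\quad x_3.
\]
Then $FV_\bullet$ is defined by $x_1,\ x_2+a,\ x_1+a,\ x_3+b,\ x_2+b,\ x_0$. These vectors first appear in $V_3,V_5,V_2,V_6,V_4,V_1$ respectively. So the relative position is the $6$-cycle $(1\,3\,2\,5\,4\,6)$, which is elliptic. Let $b^*$ be the coordinate function of $b$. The rational linear form $A\mapsto b^*(Aa)$ on $\bg$ vanishes on the stabilizer of $V_\bullet$, because $a\in V_3\subseteq\ker b^*$. Hence this $6$-cycle is not spanning.
\end{example}

\section{Subgroups attached to a character}\label{sec:groups}

\subsection{Interpolating between $\BG$ and $K$}
Let $\CL$ be the multiplicative local system on $\BT^{0+}$ attached to $\phi$. For $\a\in\Phi$, let $r_\a$ be the least integer $j\ge0$ such that the pullback of $\CL$ along $\a^\vee\colon1+\fp^{j+1}\to\BT^{0+}$ is trivial. Then $r_\a=r_{-\a}=r_{F\a}\le r$. If $\phi$ has a Howe factorization, then $r_\a=r_{i-1}$ for the roots of $G^i$ which are not roots of $G^{i-1}$, where $r_{-1}=0$ \cite[\S3.6]{Kal19}. For $s>0$ we define, with $a\ge0$,
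\begin{align*}
K&=\<\BT,\ \BU_\a^a: r_\a\le2a\>,&
K_s&=\<\BT,\ \BU_\a^a: r_\a\le a+\max\{a,s\}\>,\\
N&=\<\BT^{0+},\ \BU_\a^a:r_\a<2a\>,&
N_s&=N\cap\BG^s,\qquad N_{s+}=N\cap\BG^{s+}.
\end{align*}
Write $K_{s-}=K_{s-\varepsilon}$ for small $\varepsilon>0$. If $s$ is the largest jump, then $K_s=\BG$ and $N_{s+}=1$. If $s>s'$ are consecutive jumps, then $K_{s-}=K_{s'}$ and $N_s=N_{s'+}$. If $s$ is the smallest jump, then $K_{s-}=K$ and $N_s=N$.

The sets of affine roots defining $K_s$ and $N_s$ appear in \cite[\S4.1]{LNY26b}. The next lemma is \cite[Corollary 3.3]{LNY26a}, and the local system of Lemma \ref{lem:groups}(2) is constructed in \cite[\S3.1]{LNY26b}. We include proofs.

\begin{lemma}\label{lem:depth}
Let $\a\ne\pm\b$ be roots, and suppose that $u_\g(Cx^iy^j)$, with $\g=i\a+j\b$ and $C\ne0$ in $k$, is a factor in the commutator formula for $u_\a(x)$ and $u_\b(y)$. Then
\[
r_\g\le v(C)+\max\{v(C),r_\a,r_\b\}.
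\]
Moreover, \eqref{eq:ultra} holds unless $p$ is the ratio of the squared root lengths in an irreducible component of $\Phi$.
\end{lemma}
\begin{proof}
We have $|\g|^2\g^\vee=i|\a|^2\a^\vee+j|\b|^2\b^\vee$, and $\CL$ has $p$-power order. So $r_\g\le\max\{r_\a,r_\b\}$ whenever $\g^\vee\in\mathbb Z_{(p)}\a^\vee+\mathbb Z_{(p)}\b^\vee$. Otherwise $\a,\b$ are short, $\g$ is long and $p=|\g|^2/|\a|^2$. This proves the last claim. In the remaining case $p\g^\vee\in\mathbb Z\a^\vee+\mathbb Z\b^\vee$, and the formulas for $B_2$ and $G_2$ give $C=\pm p$. For $h>v(p)$, the $p$-th power map is an isomorphism $1+\fp^h\to1+\fp^{h+v(p)}$. Taking $h=1+\max\{v(p),r_\a,r_\b\}$ gives the inequality.
\end{proof}

We also use the following identity, valid for $z=1+xy\in1+\fp$:
\begin{equation}\label{eq:SL2}
u_\a(x)u_{-\a}(y)u_\a(-x)=u_{-\a}(y/z)\,\a^\vee(z)\,u_\a(-x^2y/z).
\end{equation}

\begin{lemma}\label{lem:groups}
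\begin{enumerate}
\item The intersection of $K_s$, or of $N$, with $\BU_\a$ is the union of the groups $\BU_\a^a$ in its definition. For every Borel subgroup $TU'$ we have $N=\ov{U'}_{\!N}\times\BT^{0+}\times U'_N$ as a variety. The groups $N_s$ and $N_{s+}$ are connected and normal in $K_s$.
\item There is a unique multiplicative local system $\nu$ on $N$ which equals $\CL$ on $\BT^{0+}$ and is trivial on all $N\cap\BU_\a$. It is fixed by $F$ and $\BT$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $u_\a(x)$ and $u_\b(y)$ have levels $a$ and $b$, with $r_\a\le a+\max\{a,s\}$. A factor of their commutator as in Lemma \ref{lem:depth} has level $c\ge a+b+v(C)$. If $r_\b\le b+\max\{b,s\}$, that lemma gives $r_\g\le c+\max\{c,s\}$. If $b\ge s$ and $r_\b<2b$, it gives $r_\g<2c$. So the functions defining $K_s$ and $N$ are quasi-concave, and the first two assertions follow from \cite[6.4.8--6.4.9]{BT72}.

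The product decomposition passes to $N_s$ and $N_{s+}$, which are therefore connected. Their normality follows from the second estimate, from \eqref{eq:SL2}, and from $[\BU_\a^a,\BT^s]\subseteq\BU_\a^{a+s}$, since $r_\a<2(a+s)$.

(2) Uniqueness follows from the product decomposition, and it implies invariance. For a Borel subgroup $B'\supseteq T$, let $\tau_{B'}\colon N\to\BT^{0+}$ be the middle projection. Suppose that $B'$ and $B''$ are separated by a single root $\a$. By \eqref{eq:SL2}, the morphism $\tau_{B'}/\tau_{B''}$ factors through $\a^\vee\colon1+\fp^{r_\a+1}\to\BT^{0+}$. Hence $\nu=\tau_{B'}^*\CL$ does not depend on $B'$.

Using $\tau_{B'}$, we see that under left multiplication $\nu$ is invariant for $\ov{U'}_{\!N}$ and transforms by $\CL$ for $\BT^{0+}$. Using $\tau_{\ov{B'}}$, we see that it is invariant for $U'_N$. Together these say that $\nu$ is multiplicative.
\end{proof}

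\subsection{Stabilizers}
Fix a jump $s$. Put $\nu_s=\nu|_{N_s}$ and $\nu_{s+}=\nu|_{N_{s+}}$. The group $V_s=N_s/N_{s+}$ is the sum of the weight spaces of $\fg_s$ for the weight $0$ and for the roots with $r_\a<2s$. Put
\[
\CA_s=\nu_s+V_s^*.
\]
This is the set of multiplicative local systems on $N_s$ extending $\nu_{s+}$. Its $F$-fixed points are the characters of $N_s^F$ extending $\nu_{s+}$.

\begin{lemma}\label{lem:cocycle}
Let $u\in K_s\cap\BU_\a$. Then $u\nu_s-\nu_s$ is a vector of weight $\a$ in $V_s^*$, depending algebraically on $u$. It is zero if and only if $u\in K_{s-}$. If $r_\a\ge s$, every vector of weight $\a$ in $V_s^*$ arises in this way.
\end{lemma}
\begin{proof}
It suffices to compute the restriction of $u\nu_s-\nu_s$ to each factor of $N_s$. It is trivial on $\BT^s$ and on $N_s\cap\BU_\b$ for $\b\ne-\a$, because the commutators with $u$ are products of root elements of $N$.

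Let $u=u_\a(x)$ have level $a$. By \eqref{eq:SL2}, the restriction to $N_s\cap\BU_{-\a}$ is the pullback of $\CL$ along $u_{-\a}(y)\mapsto\a^\vee(1-xy)$. The level $b$ of $u_{-\a}(y)$ satisfies $b\ge s$ and $2b>r_\a$, and $v(xy)=a+b$. If $u\in K_{s-}$, then $r_\a\le2a$ or $r_\a<a+s$. In both cases $a+b>r_\a$, so the pullback is trivial.

If $u\notin K_{s-}$, then $r_\a=a+s<2s$. The pullback is then the linear form $\bar y\mapsto c_\a\bar x\bar y$ on the $(-\a)$-weight space of $V_s$. Here $\bar x,\bar y$ are the coefficients at levels $a$ and $s$, and $c_\a\ne0$ by the definition of $r_\a$. Finally, suppose that $r_\a\ge s$ and that this weight space is non-zero. Then $r_\a-s$ occurs as a level for $\a$, so $\bar x$ takes all values.
\end{proof}

\begin{lemma}\label{lem:stab}
There are $F$-stable closed subgroups $\G_s\supseteq\G_{s-}$ of $\BG$, indexed by the jumps, with identity components $K_s$ and $K_{s-}$, such that:
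\begin{enumerate}
\item $\G_s=\BG$ for the largest jump, and $\G_{s'}=\G_{s-}$ for consecutive jumps $s>s'$;
\item $\G_s$ normalizes $N_s$, and $(\CA_s,\nu_s)$ is a pointed $\G_s$-space;
\item $\G_{s-}$ is the stabilizer of $\nu_s$ in $\G_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
By descending induction, assume that $\G_s$ is defined, has identity component $K_s$, normalizes $N_{s+}$ and fixes $\nu_{s+}$. By conjugacy of maximal tori, $\G_s$ is generated by $K_s$ and by elements normalizing $S$. Such an element permutes the root subgroups and preserves levels. It fixes $\CL|_{\BT^{s+}}$, so it preserves the function $\a\mapsto\max\{r_\a,s\}$. Hence it normalizes $N_s$.

Thus $\G_s$ acts on $\CA_s$ by affine maps. The action is algebraic on an open cell by Lemma \ref{lem:cocycle}, and hence everywhere by translation. The stabilizer of $\nu_s$ contains $\BT$, and by Lemma \ref{lem:cocycle} it meets each $\BU_\a$ in $K_{s-}\cap\BU_\a$. So its identity component is $K_{s-}$.
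\end{proof}

\begin{proposition}\label{prop:slice}
If $P$ is spanning and \eqref{eq:ultra} holds, then every solution in $\CA_s$ is trivial.
\end{proposition}
\begin{proof}
Write $\CA=\CA_s$ and $\G=\G_s$. The set $\Phi'=\{\a:r_\a<s\}$ is $F$-stable, and it is closed under addition by \eqref{eq:ultra}. Let $W\subseteq V_s^*$ be the sum of the weight spaces with weights in $\Phi'\cap F\Phi_U$. Fix a cocharacter defining $FP$, and call its value on a root the \emph{height}. If $\a\in F\Phi_U$ has height $h$ and $u\in K_s\cap\BU_\a$, then
\begin{equation}\label{eq:triangular}
u\eta\equiv\eta+(u\nu_s-\nu_s)\quad\text{modulo weights of height}>h,
\end{equation}
for all $\eta\in\CA_{FP}$.

Let $(y,\eta)$ be a solution. The weights of $\eta-\nu_s$ lie in $\Phi_U\cap F\Phi_U$. By \eqref{eq:triangular} and Lemma \ref{lem:cocycle}, we can remove the components of weight outside $\Phi'$, in order of increasing height, by acting with $D_\G$. So we may assume that both $\xi=\eta-\nu_s$ and $F\xi$ lie in $W$.

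Write $y=y_1y_2$, where $y_2$ is a product of root elements for roots in $\Phi'$, and $y_1=\prod_{\a\notin\Phi'}y_\a$ with $y_\a\in K_s\cap\BU_\a$. The element $y_2$ fixes $\nu_s$ and preserves $W$. So $y_1$ maps the point $y_2F(\eta)$ of $\nu_s+W$ to the point $\eta$ of $\nu_s+W$.

A factor $y_\a$ which lies in $K_{s-}$ has positive level and fixes $\nu_s$, so it acts trivially on $\CA$. Suppose that there are other factors, and choose one with $\a$ of minimal height. By \eqref{eq:triangular} and Lemma \ref{lem:cocycle}, $\xi$ then has a non-zero component of weight $\a\notin\Phi'$, a contradiction. Therefore $\xi=y_2F(\xi)$.

The sum of the weight spaces of $\fg_s^*$ with weights in $\Phi'\cap F\Phi_U$ is stable under $y_2$ and maps isomorphically onto $W$. So $(y_2,\xi)$ lifts to a solution in $\fg_s^*$, and $\xi=0$ by Lemma \ref{lem:transfer}.
\end{proof}

\section{Reduction to the Yu-type subgroup}\label{sec:reduction}

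By Lemma \ref{lem:stab}, $K$ normalizes $N$ and fixes $\nu$. Let $\epsilon$ be the idempotent of the character $\nu|_{N_M^F}$. It is central in $\L K_M^F$. For an $F$-stable closed subgroup $\G\supseteq K$ we put
\[
\CC(\G)=\RG(X^\G)\,\epsilon,
\]
a complex of $(\L\G^F,\L K_M^F)$-bimodules.

\begin{theorem}\label{thm:reduction}
For all $P$ and $\phi$ there is a decomposition of complexes of bimodules
\[
\CC(\BG)\cong\ind_{K^F}^{\BG^F}\big(e_\nu\CC(K)\big)\oplus\CE,\qquad e_\nu\CE=0.
\]
We have $\CE=0$ if $P$ is full, and also if $P$ is spanning and \eqref{eq:ultra} holds.
\end{theorem}

For $M=T$ we have $K_M=\BT$, and applying $\otimes^L_{\L\BT^F}\phi$ gives Theorem \ref{thm:main}(1) and (2).

\subsection{One step}
Fix a jump $s$. Write $\G=\G_s$, $\G'=\G_{s-}$, $A=N_s$ and $\CA=\CA_s$. For $\mu\in\CA^F$ consider the closed subvariety
\[
\dot X_\mu=\{g\in\dot X^\G:g\i\mu\in\CA_{FP}\}.
\]
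It is stable under right multiplication by $D_\G$ and $K_M^F$, and under left multiplication by the stabilizer of $\mu$ in $\G^F$. If $g\in\dot X_\mu$, then $(g\i F(g),g\i\mu)$ is a solution in $\CA$.

\begin{lemma}\label{lem:fiber}
We have $e_\mu\RG(\dot X^\G\smallsetminus\dot X_\mu)\,\epsilon=0$.
\end{lemma}
\begin{proof}
The map $\dot X^\G\to\G/A$ is invariant under $A^F$ on the left and $A_M^F$ on the right. As $A$ acts trivially on $\CA$, the set $\dot X_\mu$ is a union of fibers. Let $Y$ be the fiber through a point $g\notin\dot X_\mu$. By proper base change, it suffices to show that $\RG(Y)$ has no part on which $A^F$ acts by $\mu$ and $A_M^F$ acts by $\nu$.

Let $A^F\times A_M^F$ act on $Y\times A_M$ by $(a,z)(h,b)=(ahz\i,zb)$. As $A_M$ is connected unipotent, we must show that the $(\mu,\nu\i)$-part of $\RG(Y\times A_M)$ vanishes. For $(h,b)\in Ag\times A_M$, write $hb=a'g$ with $a'\in A$, and put $c=g\i a'^{-1}F(a')g\in A$. Then
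\[
b\i\cdot h\i F(h)\cdot F(b)=c\cdot g\i F(g).
\]
So $h\in Y$ if and only if $c$ lies in $A\cap F\BP$ and its Levi component $c_M$ equals $b\i F(b)$.

Thus $Y\times A_M$ is the fiber product of two coverings of $A\cap F\BP$. One is the pullback of the Lang covering of $A$ along $c\mapsto gcg\i$. The other is the pullback of the Lang covering of $A_M$ along $c\mapsto c_M$. Since $\nu_s$ is trivial on $FU_A$, the part in question is
\[
\RG(A\cap F\BP,\ g\i\mu-\nu_s).
\]
This multiplicative local system is non-trivial because $g\i\mu\notin\CA_{FP}$. So the complex vanishes.
\end{proof}

\begin{proposition}\label{prop:step}
Restriction to $X^{\G'}\subseteq X^\G$ gives $e_{\nu_s}\CC(\G)\cong e_{\nu_s}\CC(\G')$. Moreover,
\[
e_{\nu_{s+}}\CC(\G)\cong\ind_{\G'^F}^{\G^F}\big(e_{\nu_s}\CC(\G')\big)\oplus\CE_s,
\]
where $\CE_s=0$ if every solution in $\CA$ is trivial.
\end{proposition}
\begin{proof}
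Let $g\in\dot X_{\nu_s}$. By Lemma \ref{lem:orbit}, $g\i\nu_s=d\nu_s$ for some $d\in D_\G$, so that $gd\in\dot X^{\G'}$. Thus the immersion $\G'/D_{\G'}\to\G/D_\G$ identifies $X^{\G'}$ with $\dot X_{\nu_s}/D_\G$. Lemma \ref{lem:fiber} now gives the first claim.

We have $e_{\nu_{s+}}=\sum_{\mu\in\CA^F}e_\mu$. The sum $f$ of the $e_\mu$ with $\mu\in\G^F\nu_s$ is a central idempotent of $\L\G^F$. On $\L\G^F$-modules, multiplication by $f$ is the functor $\ind_{\G'^F}^{\G^F}\circ\,e_{\nu_s}$. This gives the decomposition, with $\CE_s=(e_{\nu_{s+}}-f)\CC(\G)$.

Suppose that all solutions are trivial and that $e_\mu\CC(\G)\ne0$. By Lemma \ref{lem:fiber} there is a point $g\in\dot X_\mu$. By Lemma \ref{lem:orbit} we may change it by an element of $D_\G$ so that $g\i\mu=\nu_s$. Then $g\i F(g)$ fixes $\nu_s$, so it lies in $FU_{\G'}\subseteq\G'^\circ$. Lang's theorem gives $g\in\G^F\G'^\circ$, and hence $\mu\in\G^F\nu_s$. So $\CE_s=0$.
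\end{proof}

\subsection{Proof of Theorem \ref{thm:reduction}}
If there are no jumps, then $K=\BG$ and $N=1$, and there is nothing to prove. Otherwise let $\widetilde K=\G_{s-}$ for the smallest jump $s$. Applying Proposition \ref{prop:step} to all jumps in decreasing order, we obtain
\[
e_\nu\CC(\BG)\cong e_\nu\CC(\widetilde K),\qquad
\CC(\BG)\cong\ind_{\widetilde K^F}^{\BG^F}\big(e_\nu\CC(\widetilde K)\big)\oplus\CE,
\]
where $\CE=\bigoplus_s\ind_{\G_s^F}^{\BG^F}\CE_s$. So $e_\nu\CC(\widetilde K)$ has $e_\nu\CC(\widetilde K)\oplus e_\nu\CE$ as a direct summand. Its cohomology is finitely generated over $\L$, which forces $e_\nu\CE=0$.

Since $\widetilde K^\circ=K$, Lang's theorem gives $X^{\widetilde K}=\widetilde K^F\times^{K^F}X^K$. As $\widetilde K$ fixes $\nu$, we get $e_\nu\CC(\widetilde K)=\ind_{K^F}^{\widetilde K^F}e_\nu\CC(K)$. The last assertion follows from Propositions \ref{prop:full}(2) and \ref{prop:slice}. \qed

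\section{Explicit description of the main term}\label{sec:explicit}

In this section we assume (H), and $P$ is arbitrary.

\subsection{The Heisenberg group}
Let $L=G^0$, $\sL=\BL_0$ and $H=K\cap\BG^{0+}$. The group $E=\mathbb E_{\phi,r}$ of \cite[\S4.2]{IN25} is generated by the groups $N\cap\BU_\a$ and by the filtration subgroups of depth $r_{i-1}+$ of the tori $T\cap G^i_\der$, for $0\le i\le d$. By \eqref{eq:SL2} and the proof of Lemma \ref{lem:groups}, $E$ is normal in $K$, and $C=N/E$ is central in $\sK=K/E$. By (H), $\nu$ descends to $C$. Put $\sH=H/E$.

The commutative group $\BL/\BL_\der$ has unipotent part $\BL^{0+}/\BL_\der^{0+}$. So the surjection $\BL^{0+}\to C$ extends to $\BL$, and the image of $\BL$ in $\sK$ is $\sL\times C$. Thus
\[
\sK=\sL\ltimes\sH,\qquad\sK_M=\sL_M\ltimes\sH_M,
\]
where the subscript $M$ denotes the centralizer of $\lambda$. Write $\sU=U_\sL$.

Let $\Psi$ be the set of roots $\a$ with $r_\a>0$ for which $r_\a/2$ occurs as a level. Then $\Psi=-\Psi$, and $\sH$ is the product of $C$ and of root subgroups $\sH_\a\cong\BG_a$ for $\a\in\Psi$. By \eqref{eq:ultra}, $\sH_\a$ and $\sH_\b$ commute unless $\b=-\a$. By \eqref{eq:SL2}, the commutator on $\sH_\a\times\sH_{-\a}$ is $(x,y)\mapsto c_\a(xy)$, for a homomorphism $c_\a\colon\BG_a\to C$ with $c_\a^*\nu\ne0$. So $\nu$ and the commutator give a perfect pairing on $\sH/C$, and hence on $(\sH/C)^F$. Over an algebraically closed field of characteristic $\ne p$, the group $\sH^F$ therefore has a unique irreducible representation with central character $\nu$, the Heisenberg representation.

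Suppose that $\chi\in X_*(T)$ centralizes $\sL_M$ and that $\<\a,\chi\>\ne0$ for all $\a\in\Psi$. We call the commutative group
\[
I_\chi=\prod_{\a\in\Psi,\ \<\a,\chi\>>0}\sH_\a
\]
a \emph{polarization}. It is normalized by $\sL_M$. For polarizations $I,I'$ put $d(I,I')=\dim I/(I\cap I')$ and $\delta(I)=d(I,FI)$.

Fix $\zeta\in X_*(T)$ with centralizer $L$. Then $I_\zeta$ is normalized by all of $\sL$. So $\sK^F=\sL^F\ltimes\sH^F$ acts on
\[
Y=\{h\in\sH:h\i F(h)\in I_\zeta\},
\]
with $\sH^F$ acting by left translation and $\sL^F$ by conjugation. Versions of the next lemma are in \cite[\S\S6--7]{Nie24}, \cite[\S6.2]{IN25} and \cite{Tak26}. We give a short proof in our setting.

\begin{lemma}\label{lem:kappa}
We have $e_\nu\RG(Y)[2\dim Y]=\kappa[\delta(I_\zeta)]$, where $\kappa$ is a $\L$-free $\L\sK^F$-module. After extending scalars to an algebraically closed field, $\kappa|_{\sH^F}$ is the Heisenberg representation.
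\end{lemma}
\begin{proof}
The complex is perfect and commutes with change of coefficients. So we may assume that $\L$ is an algebraically closed field. Write $I=I_\zeta$ and $\delta=\delta(I)$. Then
\[
e_{\nu^{\pm1}}\RG(Y)[2\dim Y]=\omega^\pm\otimes W^\pm,
\]
where $\omega^\pm$ are the two mutually dual Heisenberg representations and $W^\pm$ are complexes of vector spaces. The variety $Y/(I\cap F\i I)$ is smooth and affine of dimension $\delta$. So $W^\pm$ has no cohomology in degrees $<-\delta$.

The map $(h_1,h_2)\mapsto(h_1\i h_2,\,h_1\i F(h_1),\,h_2\i F(h_2))$ identifies $\sH^F\backslash(Y\times Y)$ with
\[
\Sigma=\{(h,j,j')\in\sH\times I\times I:jF(h)=hj'\}.
\]
Hence $W^-\otimes W^+=e_\nu\RG(\Sigma)[4\dim I]$, where $C^F$ acts by translating $h$. Consider the fiber of $\Sigma\to\sH/IC$ over the class of some $h_0\notin IC$. The pairs $(a,z)\in I\times C$ with $z\i F(z)=h_0\i a\i h_0a$ act on it by $(h,j,j')\mapsto(hz,aj,aj')$. By Lemma \ref{lem:homotopy}, this fiber does not contribute.

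On the remaining fiber write $h=bz$ with $b\in I$ and $z\in C$. The equation says that $F(b)\in I$ and $F(z)=z$, and it determines $j'$. So this fiber is $C^F\times(I\cap F\i I)\times I$, and $W^-\otimes W^+=\L[2\delta]$. With the bound above, this gives $W^+=\L[\delta]$.
\end{proof}

The same construction for $\sH_M$ and $I_\zeta\cap\sH_M$ gives a variety $Y_M$, an integer $\delta_M$ and a $\L\sK_M^F$-module $\kappa_M$. If $M=T$, then $\sK_M=S\times C$ and $\kappa_M\otimes\theta=\phi$.

The variety of \cite[\S6]{IN25} is $Z=Z_{\phi,U,r}=\{g\in\BG:g\i F(g)\in FU_K\cdot E\}$. Put
\begin{equation}\label{eq:shifts}
\begin{aligned}
m&=\dim Z-\dim X^K,\\
n&=\dim(H\cap\ov\BU\cap F\BU)+\dim(N\cap\ov\BU\cap F\BU).
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:Heis}
We have $\ind_{K^F}^{\BG^F}e_\nu\CC(K)\cong\RG(Z)\epsilon\,[2m]$. Moreover,
\[
e_\nu\CC(K)\otimes_{\L\sH_M^F}\kappa_M\cong\kappa\otimes_\L\RG(X^\sL)[-n]
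\]
as complexes of $(\L\sK^F,\L\sL_M^F)$-bimodules.
\end{theorem}

Applying $\otimes^L_{\L\sL_M^F}\rho$ to the second isomorphism gives
\[
e_\nu\CC(K)\otimes^L_{\L K_M^F}(\kappa_M\otimes\rho)\cong\kappa\otimes R^\sL(\rho)[-n].
\]
This proves Theorem \ref{thm:explicit}. With Theorem \ref{thm:reduction} it also proves Theorem \ref{thm:Levi}, apart from its last sentence.

\subsection{Changing the polarization}
Let $J_1,\dots,J_t\subseteq\sK$ be closed connected unipotent subgroups normalized by $\sL_M$. Put
\begin{align*}
X(J_1,\dots,J_t)&=\{(g,j_1,\dots,j_t)\in\sK\times\textstyle\prod_iJ_i:g\i F(g)=j_1\cdots j_t\},\\
\<J_1,\dots,J_t\>&=e_\nu\RG(X(J_1,\dots,J_t))\big[2\textstyle\sum_i\dim J_i\big].
\end{align*}
The group $\sK^F$ acts on $g$ from the left. An element $l\in\sL_M^F$ acts from the right by $(gl,l\i j_1l,\dots,l\i j_tl)$.

\begin{lemma}\label{lem:moves}
There are the following isomorphisms of complexes of bimodules.
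\begin{enumerate}
\item $\<J_1,J_2,\dots,J_t\>\cong\<J_2,\dots,J_t,FJ_1\>$.
\item If $JJ'$ is a group and $J\cap J'$ is connected, then
\[\<\dots,J,J',\dots\>\cong\<\dots,JJ',\dots\>\cong\<\dots,J',J,\dots\>.\]
\item For polarizations $I_1,I_2,I_3$, with $d_{ij}=d(I_i,I_j)$,
\[\<\dots,I_1,I_2,I_3,\dots\>\cong\<\dots,I_1,I_3,\dots\>[d_{12}+d_{23}-d_{13}].\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use $(g,j_1,\dots,j_t)\mapsto(gj_1,j_2,\dots,j_t,F(j_1))$. For (2), note that $J\times J'\to JJ'$ is a torsor under $J\cap J'$.

For (3), let $W$ be the product of the groups $\sH_\a\subseteq I_2$ which lie neither in $I_1$ nor in $I_3$. It is the intersection of $I_2$ with the polarizations opposite to $I_1$ and $I_3$, so it is normalized by $\sL_M$. We have $2\dim W=d_{12}+d_{23}-d_{13}$. As $I_2=(I_2\cap I_1)W(I_2\cap I_3)$, part (2) allows us to replace $I_2$ by $W$.

It remains to show that the fiber of $X(\dots,I_1,W,I_3,\dots)\to W$ over a point $x\ne1$ has no $\nu$-part in its cohomology. Let $W^-\subseteq I_1\cap I_3$ be the product of the root subgroups opposite to those in $W$. The pairs $(a,z)\in W^-\times C$ with $z\i F(z)=axa\i x\i$ act on the fiber by
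\[
(g,\dots,j_1,x,j_3,\dots)\mapsto(gz,\dots,j_1a,x,a\i j_3,\dots).
\]
The pairing between $W$ and $W^-$ is perfect, so Lemma \ref{lem:homotopy} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Heis}}
By \eqref{eq:quotient} and Lemma \ref{lem:moves}(1),
\begin{equation}\label{eq:a}
e_\nu\CC(K)[2\dim X^K]\cong\<FU_\sK\>\cong\<U_\sK\>.
\end{equation}
Here we use that $e_\nu$ and $\epsilon$ act in the same way on $\RG(\dot X^\sK)$, since $N_M^F$ maps onto the central group $C^F$. By Lang's theorem $Z=\BG^F\times^{K^F}(Z\cap K)$, and $Z\cap K$ is an $E$-torsor over $\dot X^\sK$. This gives the first assertion.

Let $I'=I_\zeta$, and let $I=I_\chi$ for $\chi=j\lambda+\zeta$ with $j\gg0$. Both groups are normalized by $\sU$, and $\sU I=U_\sK\rtimes(I'\cap\sH_M)$. By Lang's theorem for $\sH_M$, multiplication $X(U_\sK)\times Y_M\to X(\sU I)$ is an $\sH_M^F$-torsor. It is equivariant when $l\in\sL_M^F$ acts on the source by $(g,h)\mapsto(gl,l\i hl)$. Therefore
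\begin{equation}\label{eq:b}
\<\sU,I\>\cong\<U_\sK\>\otimes_{\L\sH_M^F}\kappa_M[\delta_M].
\end{equation}
Since $I'$ is normalized by $\sL$, multiplication is an isomorphism
\[
Y\times\{l\in\sL:l\i F(l)\in\sU\}\to X(\sU I').
\]
This is the product decomposition of \cite[Proposition 7.4]{Nie24}. It is equivariant for the diagonal action of $\sK^F$, and for the action of $\sL_M^F$ on the second factor. Therefore
\begin{equation}\label{eq:c}
\<\sU,I'\>\cong\kappa\otimes\RG(X^\sL)[\delta(I')+2\dim X^\sL].
\end{equation}
Put $d=d(I,I')$. Lemma \ref{lem:moves} gives
\begin{align*}
\<\sU,I\>[2d]&\cong\<\sU,I,I',I\>\cong\<I,I',\sU,I',I\>\cong\<\sU,I',I,FI,FI'\>\\
&\cong\<\sU,I',FI'\>[2d+\delta(I)-\delta(I')],
\end{align*}
as well as $\<\sU,I',FI'\>\cong\<I',\sU,I'\>\cong\<\sU,I'\>$. Hence
\begin{equation}\label{eq:d}
\<\sU,I\>\cong\<\sU,I'\>[\delta(I)-\delta(I')].
\end{equation}
Combining \eqref{eq:a}--\eqref{eq:d}, we obtain the second assertion with
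\[
n=2(\dim X^K-\dim X^\sL)-(\delta(I)-\delta_M).
\]
Write $\mathbb V=\ov\BU\cap F\BU$. Then $\dim X^K-\dim X^\sL=\dim(H\cap\mathbb V)$. Also $\delta(I)-\delta_M$ is the number of roots of $\ov U\cap FU$ in $\Psi$, which is $\dim(H\cap\mathbb V)-\dim(N\cap\mathbb V)$. This gives the value of $n$ in \eqref{eq:shifts}. \qed

\section{Necessity of the spanning condition}\label{sec:converse}

For $\phi=1$ we have $K=\BG$, $N=\BG^{0+}$ and $\nu=1$. So $(\BG^{0+})^F$ acts trivially on the first summand in Theorem \ref{thm:reduction}. The following result therefore proves Theorem \ref{thm:main}(3) and completes the proof of Theorem \ref{thm:Levi}.

\begin{theorem}\label{thm:converse}
Suppose that $\bx$ is hyperspecial, that $P$ is not spanning, and that $r\ge1$. Then $(\BG^{0+})^F$ acts non-trivially on the cohomology of $\RG(X_r)\otimes^L_{\L\BM^F}\L$.
\end{theorem}

By \eqref{eq:quotient} for $J=\BG^{1+}$, we may assume $r=1$. Then $\BG$ is an extension of $\bG$ by $\bg$. In mixed characteristic it need not split, and Lemma \ref{lem:function} serves as a substitute for a splitting.

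\subsection{A function on a lifted Springer fiber}
Let $\CB$ be the flag variety of $\bG$, and let $\mathbf n\subseteq\mathbf b\subseteq\bg\times\CB$ be the tautological bundles of nilradicals and Borel subalgebras. Let $\widetilde\CB\subseteq\bg^*\times\CB$ be the annihilator of $\mathbf n$.

\begin{lemma}\label{lem:H1}
For every $p$ we have $H^1(\widetilde\CB,\CO_{\widetilde\CB})=0$.
\end{lemma}
\begin{proof}
It suffices to prove this before perfection. The group in question is then $\bigoplus_iH^1(\CB,\Sym^i(\bg/\mathbf n))$. The Koszul complex resolves $\Sym^i(\bg/\mathbf n)$ by the bundles $\bigwedge^j\mathbf n\otimes\Sym^{i-j}\bg$. So it is enough to show that $H^{j+1}(\CB,\bigwedge^j\mathbf n)=0$ for all $j$.

We follow \cite[II.6.18]{Jan03}, whose conventions we use. The bundle $\bigwedge^j\mathbf n$ is filtered by line bundles whose weights $\chi$ are sums of $j$ distinct negative roots. Write $\chi+\rho=x(\chi_0+\rho)$, with $x$ in the Weyl group and $\chi_0+\rho$ dominant. Then $\chi_0$ is again a sum of distinct negative roots. By the strong linkage principle \cite[II.6.13]{Jan03}, every composition factor of $H^*(\CB,\chi)$ has highest weight $\le\chi_0\le0$. So this cohomology vanishes unless $\chi_0=0$. In that case $x$ has length $j$ and all composition factors are trivial. By \cite[II.6.15]{Jan03}, the trivial module occurs only in degree $j$.
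\end{proof}

Let $\CB_1$ be the variety of Borel subgroups of $\CG_\bx\otimes\CO/\fp^2$. It is defined over $\BF_q$, it is homogeneous under $\BG$, and it is a torsor over $\CB$ under $\bg/\mathbf b$. For $\xi\in(\bg^*)^F$, let $\CB_\xi\subseteq\CB$ be the locus where $\xi$ vanishes on $\mathbf b$. Let $\CB_{1,\xi}$ be its preimage in $\CB_1$.

\begin{lemma}\label{lem:function}
There is a morphism $f\colon\CB_{1,\xi}\to\BG_a$ such that $f(ax)=f(x)+\xi(a)$ for $a\in\bg$, and $f(Fx)=f(x)^q$.
\end{lemma}
\begin{proof}
Let $TU'$ be a Borel subgroup. As $\BT=S\times\BT^{0+}$, the variety $\BG/S\BU'$ is a torsor over $\CB$ under $\bg/\mathbf n$, and it induces the torsor $\CB_1$. Pull it back to $\widetilde\CB$ and push it out along the tautological linear form. The resulting $\BG_a$-torsor is trivial by Lemma \ref{lem:H1}.

Its restriction to $\{\xi\}\times\CB_\xi$ is the pushout of $\CB_{1,\xi}\to\CB_\xi$ along $\xi$. A trivialization of this restriction is a function $f$ with the first property. These functions form a torsor, defined over $\BF_q$, under the finite-dimensional vector space of regular functions on $\CB_\xi$. By Lang's theorem, one of them is defined over $\BF_q$.
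\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}
We use \S\ref{sec:reduction} with $\phi=1$ and $s=1$, so that $\G=\BG$ and $\CA=\bg^*$. Since $P$ is not spanning and $\dot X^\BG\to\dot X^\bG$ is surjective, there is a non-zero $\xi\in(\bg^*)^F$ with $\dot X_\xi\ne\varnothing$. By Lemma \ref{lem:fiber} it suffices to show that
\begin{equation}\label{eq:nonzero}
e_\xi\RG(\dot X_\xi)\otimes^L_{\L\BM^F}\L\ne0.
\end{equation}

Choose a Borel subgroup $B$ with $T\subseteq B\subseteq P$. We view Borel subgroups containing $T$ as points of $\CB_1$. Let $g\in\dot X_\xi$. Then $g\i\xi$ vanishes on $\mathbf p+F\mathbf p$, so $gB\in\CB_{1,\xi}$. Put $\bar f(g)=f(gB)$.

Let $Q\supseteq B'\supseteq T$ be a parabolic and a Borel subgroup such that $g\i\xi$ vanishes on the corresponding subalgebra $\mathbf q\subseteq\bg$. Consider the function $h\mapsto f(ghB')$ on the subgroup of $\BG$ attached to $Q$. It is invariant under $\mathbf q$ and under the stabilizer of $B'$. So it factors through the connected projective variety $\mathbf Q/\mathbf B'$, and it is constant.

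Taking $Q=P$, we see that $\bar f$ is invariant under $\BM^F$. Next choose a minimal gallery of Borel subgroups containing $T$ from $B$ to $FB$. Every root of a member of this gallery is a root of $B$ or of $FB$. So we may take for $Q$ the parabolic subgroup generated by any two consecutive members. This gives $f(gB)=f(gFB)$. As $g\i F(g)\in F\BU$, we have $gFB=F(gB)$. Hence $\bar f(g)=\bar f(g)^q$.

So $\bar f$ takes values in $\BF_q$ and is locally constant. It is $\bg^F$-equivariant, where $\bg^F$ acts on $\BF_q$ by translation through the surjection $\xi$. The top cohomology of $\dot X_\xi$ is the permutation module on its irreducible components of maximal dimension. Thus $\bar f$ induces a surjection from it onto $\L[\BF_q]$, which is $\bg^F$-equivariant and $\BM^F$-invariant. The top cohomology of the complex in \eqref{eq:nonzero} therefore surjects onto $e_\xi\L[\BF_q]\ne0$. \qed

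\end{document}
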